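# Ground-state Criterion for Quartet Condensation in Two-dimensional Mass-imbalanced Fermi Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing theories of the quartet superfluid (QSF) in 2D heavy-light Fermi mixtures neglect the Pauli principle between quartets and lack a thermodynamic limit. In this Letter, we remove both restrictions in the strong coupling regime. Whenever the quartet is bound, we construct an exactly antisymmetric QSF with four-body long-range order and a variational energy bound. We then give a vacuum stability criterion under which this bound is attained by the exact ground state. That state is fully quartet-condensed over any multiple of the healing length, while its pair and trimer coherence is negligible. The criterion is also necessary, apart from marginal cases. We prove that it fails at large mass ratio, so the dilute QSF is confined to a bounded range of mass ratios.

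---

Fermions can condense in groups larger than pairs. The quartet superfluid (QSF), whose unit contains four fermions, has been proposed for spin-3/2 atoms [1], nuclear matter [2] and charge-4e superconductors [3]. Its microscopic theory is harder than that of pairing. A quartet condensate is not a Gaussian state, so exchange between its units is difficult to evaluate. Quartets can also trade constituents and turn into other clusters.

A simple setting for this problem is a 2D mixture of heavy and light fermions with contact attraction. A light atom binds three heavy ones above the mass ratio $3.38$, and a fourth above $5.14$ [4]. Liu, Wang and Cui [5] compared a quartet coherent state with several competing phases and identified QSF as the strong coupling ground state at number ratio $3:1$. They neglected the Pauli effect between quartets, and their results depend on the system area. Wang, Wang and Cui [6] recently added Gaussian fluctuations and recovered the logarithmic equation of state of 2D bosons [7]. Their thermodynamic potential is still not extensive, again because Pauli blocking is omitted. A related dilute-quartet approximation is used in Ref. [8]. Two questions remain. Does QSF survive an exact treatment of Fermi statistics? And when does it win against *all* other states?

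In this Letter, we address both questions for the full Hamiltonian in the thermodynamic limit. We obtain (i) a QSF state that obeys the Pauli principle exactly, (ii) the energy and correlations of the true ground state under a criterion that is necessary and sufficient up to marginal cases, and (iii) a proof that the dilute QSF is lost at large mass ratio. All proofs are given in the Supplemental Material.

Our model is ($\hbar=1$)

$$
H=\sum_{\mathbf k}\Big(\frac{k^2}{2m_l}l^\dagger_{\mathbf k}l_{\mathbf k}+\frac{k^2}{2m_h}h^\dagger_{\mathbf k}h_{\mathbf k}\Big)+g\int d^2x\; l^\dagger h^\dagger h\,l .\tag{1}
$$

The coupling is renormalized to give the dimer binding energy $E_{2b}=1/(2m_ra^2)$, where $m_r$ is the reduced mass. We confine $N$ light and $3N$ heavy atoms to a hard-wall square of area $S=L^2$ and write

$$
\eta=\frac{m_h}{m_l},\quad M=m_l+3m_h,\quad n=\frac NS=\frac{k_F^2}{4\pi},\quad Y=\frac1{|\ln na^2|}.
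$$

The limit $L\to\infty$ is always taken first, followed by the strong coupling limit $na^2\to0$.

Let $E_{p,q}$ be the lowest vacuum energy of $p$ heavy and $q$ light atoms, and let $E_Q=E_{3,1}$. We call the quartet *bound* if $E_Q<E_{2,1}$ is an isolated, nondegenerate level of the internal motion. This is the few-body input of Ref. [5], found numerically for $\eta>3.38$ [4,6], and we assume it for (i) and (ii). The internal wavefunction is $\phi(\mathbf s)$, where $\mathbf s=(\mathbf s_1,\mathbf s_2,\mathbf s_3)$ are the heavy positions relative to the light atom.

We first construct the QSF. Truncate $\phi$ to a function $\phi_R$ supported in $|\mathbf s_i|\le R/10$, with $R=aY^{-2}$, and take

$$
\Psi_{\rm QSF}=\mathcal A\Big[\prod_{j<k}J(|\mathbf Z_j-\mathbf Z_k|)\prod_j v(\mathbf Z_j)\,\phi_R(\mathbf s^{(j)})\Big].\tag{2}
$$

Here $\mathbf Z_j$ are the quartet centers, $\mathcal A$ antisymmetrizes each species, and $v$ enforces the walls. The factor $J(r)$ vanishes for $r<R$, equals $\ln(r/R)/\ln(n^{-1/2}/R)$ up to $r=n^{-1/2}$, and is $1$ beyond. Since the quartets never overlap, all exchange terms can be evaluated exactly.

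**Result (i).** *Let $Q(\mathbf Z)$ annihilate a quartet $\phi_R$ centered at $\mathbf Z$. The state (2) satisfies*

$$
\frac{\langle H\rangle}N\le E_Q+\frac{2\pi nY}{M}\big[1+O(Y|\ln Y|)\big],\qquad
\langle Q^\dagger(\mathbf Z)Q(\mathbf Z')\rangle\ge n\,[1-O(Y)]\tag{3}
$$

*for all $\mathbf Z,\mathbf Z'$ in the bulk, however far apart.*

The paired and trimer phases of Ref. [5] approach $-E_{2b}$ and $E_{2,1}$ per light atom, so they lie above a true variational bound. No area enters Eq. (3). By comparison, the choice $S/a^2=100$ in Ref. [5] corresponds to $N<1$ once $\ln(k_Fa)<-1.04$.

To exclude all other states we need a lower bound. Let $d_j$ be the distance from light atom $j$ to the nearest other light atom. For $p$ heavy and $q$ light atoms in the plane, define

$$
K=H-qE_Q-\mu\,(p-3q),\qquad V=\sum_{j}(1+d_j/a)^{-6},
$$

with $V=0$ for $q\le1$. Our criterion is that there exist $\mu$ and $\varepsilon>0$ such that

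$$
K\ \ge\ \varepsilon\,\big(|p-3q|+V\big)\qquad\text{for all }p,q.\tag{4}
$$

In words, no cluster undercuts free quartets, even if the heavy chemical potential $\mu$ is shifted slightly or a weak van der Waals attraction is added between light atoms. The criterion involves no density, box or condensate. It is in the spirit of the stability hypothesis used for dilute hydrogen by Fefferman and by Conlon, Lieb and Yau [9].

To probe the order, choose orthonormal orbitals $\chi_1,\chi_2,\chi_3$ of bounded support, with normalized Slater determinant $\chi$. Set $h_i(\mathbf y)=\int d^2s\,\chi_i^*(\mathbf s)h(\mathbf y+\mathbf s)$ and

$$
O_k(\mathbf y)=h_k(\mathbf y)\cdots h_1(\mathbf y)\,l(\mathbf y),\qquad
G_k(\mathbf r)=\frac1S\int d^2y\,\langle O_k^\dagger(\mathbf y+\mathbf r)O_k(\mathbf y)\rangle .
$$

The cases $k=0,1,2,3$ measure the coherence of light atoms, pairs, trimers and quartets. The healing length is of order $\xi=(nY)^{-1/2}$.

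**Result (ii).** *If (4) holds, the exact ground-state energy is*

$$
\frac{E_0}{N}=E_Q+\frac{2\pi nY}{M}\,[1+o(1)].\tag{5}
$$

*Every state whose energy obeys Eq. (5), in particular every ground state, satisfies*

$$
G_3(\mathbf r)=n\big[\,|\langle\chi|\phi\rangle|^2+o(1)\big]\qquad (r\le A\xi,\ \text{any fixed }A),\tag{6}
$$

$$
G_0(\mathbf r),\ G_1(\mathbf r),\ G_2(\mathbf r)=o(n)\qquad (r\ge 2aY^{-2}).\tag{7}
$$

*Conversely, if no $\mu$ satisfies (4) even with $\varepsilon=0$, then $E_0/N$ stays a finite amount below $E_Q$ as $na^2\to0$.*

Equation (6) describes complete condensation into the vacuum quartet $\phi$, over regions that contain $A^2/Y\gg1$ quartets. The condensate therefore inherits the triangular correlations of $\phi$ [4]. Equation (7) distinguishes it from a condensate of pairs. Equation (5) confirms the leading logarithm of Ref. [6], now for the exact ground state of an infinite system. The interaction energy per quartet is asymptotically $k_F^2/(4M|\ln k_Fa|)$, independent of the unknown quartet-quartet scattering length.

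The main step in the proof is to isolate the quartets without losing the small energy $nY$. A sharp spatial cutoff costs too much. We instead use cells whose size follows $d_j$ to derive a many-body Hardy inequality from (4). This inequality pays for a second, much slower cutoff, which turns the quartets into hard discs. The methods of Lieb, Yngvason and Seiringer for elementary bosons [10,11] can then be adapted.

We now examine where the criterion holds.

**Result (iii).** *For each $p\ge2$ there are constants $c_p,C_p>0$ such that, at large $\eta$,*

$$
c_p\,\eta^{p-1}\le |E_{p,1}|/E_{2b}\le C_p\,\eta^{p-1}.\tag{8}
$$

*Hence $3E_{4,1}<4E_Q$ above a finite mass ratio $\eta_*$, and the dilute ground state is then not a gas of quartets.*

Four quartets then gain energy by forming three pentamers and a free light atom. Reference [5] found this channel unfavorable at the mass ratios it examined, but that conclusion cannot extend to all $\eta$. A similar preference for unequal clusters was found in the mean-field theory of large clusters [12].

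The criterion can also be reduced to clusters with a single light atom. Suppose the light atoms have a mutual hard core, whose diameter is fixed and sufficiently large. Results (i) and (ii) still apply, and we show that (4) is then equivalent to

$$
\sup_{p>3}\frac{E_Q-E_{p,1}}{p-3}\ <\ \min_{0\le p<3}\frac{E_{p,1}-E_Q}{3-p}.\tag{9}
$$

This holds whenever the quartet is the largest bound cluster with one light atom. The spectra of Ref. [4], which reach $p=4$, indicate that this is so for $3.38<\eta<5.14$, a range that includes $^{161}$Dy-$^{40}$K.

Finally, we state what remains open. For the pure contact model we have not verified (4) at any particular $\eta$, so result (ii) is conditional there. A verification must exclude bound states of several quartets, including self-bound matter of the kind found in 1D [13]. The $6+2$ problem is the natural first test. For the exact ground state, we prove coherence over any multiple of $\xi$ but not over infinite distances. Our estimates locate neither $\eta_*$ nor the phase boundaries at $k_Fa\sim1$.

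---

# Supplemental Material

We treat the variational state in Sec. I, the ground-state energy in Sec. II, the correlations in Sec. III, and the range of the criterion in Sec. IV.

We set $a=1$, and denote heavy and light positions by $\mathbf x_i$ and $\mathbf y_j$. The constants $C,c,\kappa>0$ never depend on particle numbers, $n$ or $L$. A state in the box is regarded as a state in the plane.

For any finite particle numbers, $H$ is bounded below and is the norm-resolvent limit of Hamiltonians with short-range heavy-light potentials [14]. It inherits three standard properties from them. The center of mass separates. A pair that never meets on the support of a wavefunction does not interact. Finally, for real Lipschitz functions with $\sum_\sigma F_\sigma^2=1$, the localization formula [15] gives

$$
\langle H\rangle\ \ge\ \sum_\sigma\langle H\rangle_\sigma-\Big\langle\sum_\sigma|\nabla F_\sigma|_m^2\Big\rangle .\tag{S1}
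$$

Here $\langle\cdot\rangle_\sigma$ is the unnormalized expectation in $\Psi_\sigma=F_\sigma\Psi$, and $|\nabla F|_m^2=\sum_i|\nabla_{\mathbf x_i}F|^2/2m_h+\sum_j|\nabla_{\mathbf y_j}F|^2/2m_l$. The inequality passes to the contact limit by lower semicontinuity of the energy. If the $F_\sigma$ are all the products of factors $\cos\alpha_k$ or $\sin\alpha_k$, the error is $\sum_k|\nabla\alpha_k|_m^2$.

## I. Quartet superfluid with exact Pauli principle

The function $\phi$ decays exponentially (see Sec. II A). By (S1), a normalized truncation between $|\mathbf s_i|=R/20$ and $R/10$ has energy $E_Q+O(e^{-cR})$. For $R=Y^{-2}$ this error is smaller than any power of $n$.

Atoms in one truncated quartet are at most $R/5$ apart. Atoms in different quartets are at least $3R/5$ apart. Different groupings of the atoms therefore have disjoint supports, and different quartets do not interact. Exchanging two whole quartets gives the sign $(-1)^4=1$.

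It follows that Eq. (2) embeds the bosonic function $\Phi=\prod J\prod v$ isometrically in the fermionic space. The operator $Q(\mathbf Z)$ can only remove a whole quartet, so it acts as the boson annihilation operator. For normalized $\Phi$,

$$
\langle H\rangle=N\big[E_Q+O(e^{-cR})\big]+\frac1{2M}\sum_j\|\nabla_j\Phi\|^2 .
$$

The remaining estimates are standard for Jastrow states [10,16]. Let $v$ rise from $0$ to $1$ between distances $R$ and $2R$ from the walls. Direct integration gives

$$
I\equiv\int(1-J^2)=O(Y/n),\qquad \int|\nabla J|=O(Yn^{-1/2}),\qquad \int|\nabla J|^2=4\pi Y[1+O(Y|\ln Y|)].
$$

Let $\mathcal Z_k$ be the squared norm of $\prod J\prod v$ for $k$ centers. From $\prod J^2\ge1-\sum(1-J^2)$ we get, for $k<N$,

$$
[S-O(L)-NI]\,\mathcal Z_k\le \mathcal Z_{k+1}\le S\,\mathcal Z_k .
$$

The $k$-point density is thus at most $n'^k$ times the factors $J^2$ and $v^2$ of those $k$ points, with $n'=n[1+O(Y)]$. Therefore

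$$
\sum_j\|\nabla_j\Phi\|^2\le S\Big[n'^2\!\int|\nabla J|^2+n'^3\Big(\int|\nabla J|\Big)^2\Big]+O(L),
$$

which is the energy bound in Eq. (3). Wherever $v=1$, we also have

$$
\langle Q^\dagger(\mathbf Z)Q(\mathbf Z')\rangle=\frac{N\mathcal Z_{N-1}}{\mathcal Z_N}\Big\langle\prod_kJ(|\mathbf Z-\mathbf Z_k|)J(|\mathbf Z'-\mathbf Z_k|)\Big\rangle_{N-1}\ge n(1-2n'I).
$$

This proves result (i).

## II. Energy of the exact ground state

We assume (4) in Secs. II and III. The case $(p,q)=(1,0)$ gives $-\mu\ge\varepsilon$.

### A. Heavy atoms far from light atoms

Consider any subsystem of $p$ heavy and $q$ light atoms. Let $u_i$ be the distance from heavy atom $i$ to its nearest light atom in the subsystem. Let $\rho\ge2$ be a symmetric function of the light positions with $|\nabla\rho|\le1$. We claim the Agmon-type bound [15]

$$
\sum_i\mathbf 1(u_i\ge\rho)\ \le\ C\big(K+q\,e^{-\kappa\rho}\big).\tag{S2}
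$$

For $q=0$ this follows from $K\ge\varepsilon p$. For $q\ge1$, apply (S1) with

$$
\alpha_i=\tfrac\pi2\min\{1,\ \zeta(u_i)e^{\kappa(u_i-\rho)/2}\},\qquad \zeta(u)=\min\{1,\max(u-1,0)\}.
$$

A heavy atom that carries $\sin\alpha_i$ has $u_i>1$. It is free and contributes at least $-\mu\ge\varepsilon$. The other atoms keep their antisymmetry and contribute $K\ge0$. Hence

$$
K\ge\sum_i\big(\varepsilon\sin^2\alpha_i-|\nabla\alpha_i|_m^2\big),\qquad |\nabla\alpha_i|_m^2\le C\kappa^2\alpha_i^2+Ce^{-\kappa\rho}.
$$

Since $\sin\alpha\ge2\alpha/\pi$, a small $\kappa$ gives $\sum_i\mathbf 1(u_i\ge\rho)\le C(K+pe^{-\kappa\rho})$. Using $p\le3q+K/\varepsilon$, we obtain (S2).

For a single quartet the argument needs only $\mu<0$ and $K\ge0$ for $q=1$, $p\le3$. The choice $\mu=(E_Q-E_{2,1})/3$ provides both. Thus $\phi$ decays exponentially whether or not (4) holds.

### B. Decomposition into cells

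Let $R_0$ be a large constant, and take $R_0\le R<R_2$ with

$$
(1+R_2)^6\le e^{\kappa R/6}.\tag{S3}
$$

Let $\theta(r)$ rise from $0$ for $r\le R$ to $\pi/2$ for $r\ge R_2$. We localize in two steps.

First, each light atom is *marked* with amplitude $\sin\theta(d_j)$ and unmarked with amplitude $\cos\theta(d_j)$. The error is $\sum_j\theta'(d_j)^2/m_l$.

Second, let $\beta_{ij}=\beta(|\mathbf x_i-\mathbf y_j|/d_j)$, where $\beta$ rises linearly from $0$ at $1/6$ to $\pi/2$ at $1/3$ and is constant elsewhere. Heavy atom $i$ joins the *cell* of a marked atom $j$ with amplitude $\cos\beta_{ij}$. It joins the *rest*, together with the unmarked light atoms, with amplitude $\prod_{j\,\rm marked}\sin\beta_{ij}$. The discs of radius $d_j/3$ are disjoint, so the squared amplitudes sum to one. The error is at most $CR^{-2}$ for each heavy atom in a ring $d_j/6<|\mathbf x_i-\mathbf y_j|<d_j/3$ around a marked atom.

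Let $\sigma$ label the outcome of both steps. In $\Psi_\sigma$, the cells interact neither with each other nor with the rest, and each group is antisymmetric. Thus $K=\sum_jK_j+K_0$, and (4) applies to each term.

A heavy atom in ring $j$ belongs either to cell $j$ or to the rest. In the first case it is counted by (S2) for that cell, with $\rho=\max(d_j,R)/6$ and all other atoms frozen. In the second case it is at least $2R/3$ from every unmarked light atom, and it is counted by (S2) for the rest, with $\rho=R/6$. Writing $q_0$ for the number of unmarked atoms, we find

$$
\langle K\rangle+\frac1{m_l}\sum_j\langle\theta'(d_j)^2\rangle\ \ge\ \Big(1-\frac C{R^2}\Big)\sum_\sigma\Big\langle\sum_jK_j+K_0\Big\rangle_\sigma-\frac C{R^2}\sum_\sigma\Big\langle\sum_{j\,\rm marked}e^{-\kappa d_j/6}+q_0e^{-\kappa R/6}\Big\rangle_\sigma .\tag{S4}
$$

Unmarked atoms have $d_j\le R_2$. By (S3), the last bracket is at most $CV$, and $\langle V\rangle\le\langle K\rangle/\varepsilon$. Dropping $K_0\ge0$ gives

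$$
\mathcal T\equiv\sum_\sigma\sum_{j\,\rm marked}\langle K_j\rangle_\sigma\ \le\ (1+CR^{-2})\Big[\langle K\rangle+\frac1{m_l}\sum_j\langle\theta'(d_j)^2\rangle\Big].\tag{S5}
$$

We call a cell a *quartet cell* if it has exactly three heavy atoms. It satisfies

$$
K_j\ge \mathbf P_j^2/2M+\gamma(1-\Pi_j),\tag{S6}
$$

where $\mathbf P_j$ is its total momentum, $\Pi_j$ projects its internal state onto $\phi$, and $\gamma>0$ is the internal gap. Every other cell has $K_j\ge\varepsilon$.

### C. Many-body Hardy inequality

Define $\Phi_\sigma=(\int|\Psi_\sigma|^2\prod_id^2x_i)^{1/2}$, a function of the light positions. Since $\mathbf P_j$ translates the whole cell, the Schwarz inequality gives, for a quartet cell,

$$
|\nabla_j\Phi_\sigma|^2\le\int|\mathbf P_j\Psi_\sigma|^2\prod_id^2x_i .\tag{S7}
$$

Moreover, $\Phi_\sigma=0$ when $d_j\le R$.

Freeze the other light atoms and divide the plane into their Voronoi regions. Each region is convex, and in it $d_j$ is the radial coordinate $r$. Along a ray, put $z=\ln(r/R)$. The Hardy inequality $\int_0^{z_0}(\partial_z\Phi)^2dz\ge\frac14\int_0^{z_0}\Phi^2z^{-2}dz$ holds for every $z_0$, and yields

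$$
\int|\nabla_j\Phi_\sigma|^2\ge\frac14\int w(d_j)\,\Phi_\sigma^2,\qquad w(r)=[(r+2)\ln(r+2)]^{-2}.
$$

On the same rays, $\Phi(r)^2\le\ln(r/R)\int_R^r(\partial_{r'}\Phi)^2r'dr'$. Integration gives Dyson's bound [17,10] for any $b>R$:

$$
\int\mathbf 1(d_j\le b)\,\Phi_\sigma^2\le\frac{b^2}{2}\ln\frac bR\int\mathbf 1(d_j\le b)\,|\nabla_j\Phi_\sigma|^2 .\tag{S8}
$$

The other cells satisfy $K_j\ge\varepsilon\ge c\,w(d_j)$. Therefore

$$
\mathcal T\ge c\sum_j\langle\sin^2\theta(d_j)\,w(d_j)\rangle .\tag{S9}
$$

Now choose $R=R_0$, $R_2=2R_0$, and $\theta$ linear in between. Then $\sum_j\theta'(d_j)^2\le CV$, so (S5) gives $\mathcal T\le C\langle K\rangle$. Atoms with $d_j\le2R_0$ are controlled directly by $V$. For every state we conclude that

$$
\sum_j\langle w(d_j)\rangle\le C\langle K\rangle .\tag{S10}
$$

### D. Reduction to hard discs

From here on $p=3N$ and $q=N$, so $K=H-NE_Q$. By Sec. I we need only consider states with $\langle K\rangle\le CNnY$. We repeat the decomposition with

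$$
R=Y^{-2},\qquad R_2=n^{-1/4},\qquad \theta(r)=\frac{\pi}{2\lambda}\ln\frac{\ln r}{\ln R}\quad(R\le r\le R_2),\qquad\lambda=\ln\frac{\ln R_2}{\ln R}.
$$

As $n\to0$, condition (S3) holds and $\lambda\to\infty$. Since $\theta'^2\le C\lambda^{-2}w$, Eqs. (S5) and (S10) give

$$
\mathcal T\le[1+o(1)]\langle K\rangle .\tag{S11}
$$

Call a heavy atom *stray* if $u_i\ge R/6$. By (S2), the mean number of strays is $o(N)$. Call a light atom *perfect* if $d_j\ge R_2$, exactly three heavy atoms lie within $R/6$ of it, and no other lies within $d_j/3$. A light atom can be imperfect in three ways.

1. It has $d_j<R_2$. By (S10), the mean number of these is at most $C\langle K\rangle/w(R_2)=o(N)$.
2. Its disc of radius $d_j/3$ contains a stray. Each stray affects at most one light atom.
3. Neither of these occurs, but the disc does not hold three heavy atoms. It then forms a non-quartet cell with certainty. The mean number of these is at most $\mathcal T/\varepsilon=o(N)$.

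So all but $o(N)$ light atoms are perfect. Each perfect atom forms a quartet cell with certainty.

We next use the cell method of Ref. [10], keeping track of where the kinetic energy is spent as in Ref. [11]. Fix a small $\delta>0$. We claim that there is a length $b$ with $nb^2\le\delta$ and the following property for small $n$ and large $L$. If $\Phi$ is a function of $q\le N$ points in the box that vanishes when two points are closer than $R$, then

$$
\sum_j\int\big[\delta+\mathbf 1(d_j\le b)\big]|\nabla_j\Phi|^2\ \ge\ 4\pi nY\,(2q-N-C\delta N)\,\|\Phi\|^2 .\tag{S12}
$$

To prove it, cover the box with squares of side $\ell$, where $n\ell^2=k_0=\lceil1/\delta\rceil$. Put $b=\tau\ell$, with $\tau$ small and fixed. Fix the assignment of points to squares and ignore neighbors in other squares, which can only lower the left side.

The bound (S8) holds within each square. For a square with $k$ points, the form is therefore at least the lowest eigenvalue $e(k)$ of the Neumann operator

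$$
-\delta\sum_j\Delta_j+U,\qquad U=\frac{2}{b^2\ln(b/R)}\sum_j\mathbf 1(d_j\le b).
$$

Here $\ln(b/R)=[1+o(1)]/2Y$. For $k\le k_1=4k_0+1$, the norm of $U$ is $O(Y/\ell^2)$, which is negligible against the gap $\delta\pi^2/\ell^2$. Temple's inequality then shows that $e(k)$ is at least $1-o(1)$ times the uniform average of $U$.

Under the uniform distribution, the probability of $d_j\le b$ is at least $(k-1)\pi\tau^2(1-2\tau)^2(1-\pi k_1\tau^2)$. For small enough $\tau$ we obtain $nb^2\le\delta$ and

$$
e(k)\ge(1-\delta)\frac{4\pi Y}{\ell^2}\,k(k-1)\qquad(k\le k_1).
$$

Splitting the points into groups lowers $U$. For $k>k_1$ this gives $e(k)\ge\lfloor k/k_1\rfloor e(k_1)\ge(1-\delta)(4\pi Y/\ell^2)\,2k_0k$. In both ranges,

$$
e(k)\ge(1-\delta)\frac{4\pi Y}{\ell^2}\big[(2k_0-1)k-k_0^2\big].
$$

Summing over the $[1+o(1)]N/k_0$ squares proves (S12).

Apply (S12) to $\Phi_\sigma$ as a function of the light atoms in quartet cells, with the others frozen. Restoring the frozen atoms in $d_j$ only increases the left side. Define

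$$
\mathcal T_{\rm kin}=\sum_\sigma\sum_{\text{quartet cells}}\|\mathbf P_j\Psi_\sigma\|^2,
$$

and let $\mathcal T_{\rm far}$ be the same sum restricted to $d_j>b$. The mean number of quartet cells is $N-o(N)$, so (S7) gives

$$
(1+\delta)\mathcal T_{\rm kin}-\mathcal T_{\rm far}\ge4\pi nYN\,[1-C\delta-o(1)].\tag{S13}
$$

By (S6) and (S11), $\mathcal T_{\rm kin}\le2M[1+o(1)]\langle K\rangle$. Letting $\delta\to0$ yields $\langle K\rangle\ge[1-o(1)]\,2\pi nYN/M$. Together with Sec. I, this proves Eq. (5).

For any state whose energy obeys Eq. (5), inequality (S13) also gives

$$
\mathcal T_{\rm kin}\le CNnY,\qquad \mathcal T_{\rm far}\le C\delta NnY .\tag{S14}
$$

## III. Correlations of the exact ground state

### A. Wavefunction of one quartet

Tag light atom $1$ and heavy atoms $1,2,3$. Write $\mathbf y=\mathbf y_1$ and $\mathbf s_i=\mathbf x_i-\mathbf y$, and let $\omega$ collect all other coordinates. Define

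$$
f(\mathbf y,\mathbf s,\omega)=\Big[N\tbinom{3N}{3}\Big]^{1/2}F\Psi,\qquad F=\sin\theta(d_1)\prod_{i\le3}\cos\beta_{i1}\prod_{i>3}\sin\beta_{i1}.
$$

By symmetry, $\|f\|^2$ is the mean number of quartet cells, which is $N-o(N)$.

The pieces in which the tagged atoms form a cell are $\Psi_\sigma=\Gamma_\sigma F\Psi$. The real factors $\Gamma_\sigma$ do not depend on $\mathbf s$, and $\sum\Gamma_\sigma^2=1$. Hence $|\mathbf P_1F\Psi|^2\le\sum_\sigma|\mathbf P_1\Psi_\sigma|^2$ pointwise. Since $\mathbf P_1=-i\nabla_{\mathbf y}$ at fixed $\mathbf s$,

$$
\|\nabla_{\mathbf y}f\|^2\le\mathcal T_{\rm kin},\qquad \|\mathbf 1(d_1>b)\nabla_{\mathbf y}f\|^2\le\mathcal T_{\rm far}.\tag{S15}
$$

Next, $\Pi_1\Psi_\sigma$ has the form $\varphi(\mathbf y+\bar{\mathbf s},\omega)\phi(\mathbf s)$, with $\bar{\mathbf s}=(m_h/M)\sum_i\mathbf s_i$. Replacing $\mathbf y+\bar{\mathbf s}$ by $\mathbf y$ changes it by at most $\|\bar{\mathbf s}\phi\|\,\|\mathbf P_1\Psi_\sigma\|$ in norm. By (S6), the squared distance of $\Psi_\sigma$ from functions of the form $\varphi(\mathbf y,\omega)\phi(\mathbf s)$ is thus at most $C\langle K_1\rangle_\sigma$. The projection onto these functions commutes with $\Gamma_\sigma$. Summing over $\sigma$ gives

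$$
\|f-f_0\,\phi\|^2\le C\mathcal T=o(N),\qquad f_0(\mathbf y,\omega)\equiv\int\phi^*f\,d\mathbf s .\tag{S16}
$$

### B. Coherence beyond the healing length

Tile the plane with squares $B$ of side $A'\xi$, where $A'>\max(A,1)$. Let $\bar f$ be the average of $f$ over $\mathbf y$ in each square, and put $t=\delta^{1/3}$. Call a square *crowded* if the discs of radius $b$ around the untagged light atoms cover more than a fraction $t$ of it.

In the uncrowded squares we follow Ref. [11] and use the Sobolev-Poincaré inequality

$$
\int_B|f-\bar f|^2\le C\Big(\int_B|\nabla_{\mathbf y}f|\Big)^2 .
$$

Split the right side into covered and uncovered parts and apply the Schwarz inequality to each. By (S14) and (S15), these squares contribute at most

$$
CA'^2\xi^2(\mathcal T_{\rm far}+t\,\mathcal T_{\rm kin})\le CA'^2tN .
$$

The crowded squares contribute at most $\int|f|^2$ over them, which is the mean number of quartet cells whose light atom lies there. For a fixed configuration, all squares crowded for some choice of the tagged atom have total area at most $\pi Nb^2/t\le\pi Nt^2/n$. Put $b_1=(t/n)^{1/2}$. By packing, these squares hold at most $CtN$ light atoms with $d_j\ge b_1$. By (S8) and (S14), the mean number of quartet cells with $d_j<b_1$ is also at most $CtN$.

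Altogether, $\|f-\bar f\|^2\le CA'^2tN$. Translating the step function $\bar f$ by $r\le A\xi$ changes it by at most $C(A/A')N$ in squared norm. Taking $n\to0$, then $\delta\to0$, and finally $A'\to\infty$, we obtain

$$
\sup_{r\le A\xi}\|f(\cdot+\mathbf r)-f\|^2=o(N).\tag{S17}
$$

The same bound holds for $f_0$.

### C. Quartet, trimer and pair channels

Split $l(\mathbf y)\Psi$ according to whether the removed light atom was perfect. Here norms include the integral over $\mathbf y$. The imperfect part has squared norm $o(N)$. By the Pauli principle $\|h_i(\mathbf y)\|\le1$, so its contribution to $O_k\Psi$ is equally small.

For small $n$, the orbitals $\chi_i$ are supported within $R/6$. On perfect configurations with $\mathbf s$ in the support of $\chi$, we have $F=1$. The imperfect part of $f$ also has squared norm $o(N)$. Up to errors of norm $o(\sqrt N)$, Eq. (S16) therefore gives

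$$
O_3\Psi\simeq\int\chi^*f\,d\mathbf s\simeq\langle\chi|\phi\rangle\,f_0 .
$$

Since $\|f_0\|^2=N-o(N)$, Eq. (S17) proves Eq. (6).

For $k\le2$, let $\Theta(\mathbf y)$ project onto configurations with a heavy atom within $R/6$ of $\mathbf y$ and no light atom within $R$ of $\mathbf y$. Removing a perfect light atom and at most two heavy atoms leaves such a configuration. Hence $O_k\Psi=\Theta\,O_k\Psi+o(\sqrt N)$.

For $r\ge2R$, the projector $\Theta(\mathbf y)$ commutes with $O_k(\mathbf y+\mathbf r)$. Thus

$$
\int d^2y\,\|\Theta(\mathbf y)O_k(\mathbf y+\mathbf r)\Psi\|^2\le\sum_j\langle\Theta(\mathbf y_j-\mathbf r)\rangle .
$$

Each nonzero term requires a stray within $R/6$ of $\mathbf y_j-\mathbf r$. Perfect light atoms are at least $R_2$ apart, so one stray serves at most one of them. The right side is at most the mean number of strays plus that of imperfect light atoms, which is $o(N)$. The Schwarz inequality now proves Eq. (7).

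## IV. Competition between quartets and other clusters

### A. Necessity of the criterion

Let $\Delta_{p,q}=E_{p,q}-qE_Q$. This quantity is subadditive, because clusters can be placed far apart.

Suppose that $\Delta_{3k,k}\ge0$ for all $k$. Take two sectors with $\nu=p-3q>0$ and $\nu'=p'-3q'<0$. Then $|\nu'|$ copies of the first and $\nu$ copies of the second have ratio $3:1$. Hence $|\nu'|\Delta_{p,q}+\nu\Delta_{p',q'}\ge0$, that is,

$$
\Delta_{p',q'}/\nu'\le\Delta_{p,q}/\nu .
$$

Choose $\mu$ between the supremum of the left side and the infimum of the right. Then $K\ge0$ in every sector.

If no such $\mu$ exists, it follows that $E_{3k,k}<kE_Q$ for some $k$. By (S1), this sector contains a state of bounded support with energy below $kE_Q$. At low density the box can be filled with disjoint copies of it. This proves the converse in result (ii).

### B. Pentamers at large mass ratio

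We use the variational form of the Skorniakov–Ter-Martirosian equation [14,18]. For $W>0$, one has $E_{p,1}\ge-W$ if and only if the following form is nonnegative on antisymmetric $\psi(\mathbf k_2,\dots,\mathbf k_p)$:

$$
\mathcal B_W=\frac{m_r}{2\pi}\int\ln\frac{W+T'}{E_{2b}}\,|\psi|^2+(p-1)\int\!\!\int\frac{d^2k_1}{(2\pi)^2}\,\frac{\psi^*(\mathbf k_2,\mathbf k_3,\dots)\,\psi(\mathbf k_1,\mathbf k_3,\dots)}{W+T}.
$$

The unlabeled integrals run over $\mathbf k_2,\dots,\mathbf k_p$, and

$$
T=\sum_{i\ge1}\frac{k_i^2}{2m_h}+\frac{(\sum_{i\ge1}\mathbf k_i)^2}{2m_l},\qquad T'=\sum_{i\ge2}\frac{k_i^2}{2m_h}+\frac{(\sum_{i\ge2}\mathbf k_i)^2}{2(m_h+m_l)} .
$$

*Upper bound on $|E_{p,1}|$.* Fix $\mathbf k_3,\dots,\mathbf k_p$ and shift $\mathbf k_1,\mathbf k_2$ by a common vector to the minimum of $T$. Then

$$
T\ge(k_1^2+k_2^2+2x\,\mathbf k_1\cdot\mathbf k_2)/2m_r,\qquad x=\eta/(1+\eta).
$$

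The Schur test with weight $1/k$ bounds the norm of the exchange kernel by

$$
\frac{m_r}{\pi}\int_0^\infty\frac{dz}{\sqrt{(1+z^2)^2-4x^2z^2}}=\frac{m_r}{\pi}\mathsf K(x),
$$

where $\mathsf K$ is the complete elliptic integral of modulus $x$. Thus $\mathcal B_W\ge0$ for $W=E_{2b}\,e^{2(p-1)\mathsf K(x)}$. Since $2\mathsf K(x)=\ln(8\eta)+o(1)$ at large $\eta$, this is the upper bound in Eq. (8).

*Lower bound on $|E_{p,1}|$.* Measure momenta in units of $\sqrt{2m_hW}$. Fix a smooth, compactly supported, totally antisymmetric function $\Xi\ne0$ on the hyperplane $\sum_{i=1}^p\mathbf k_i=0$. Take

$$
\psi(\mathbf k_2,\dots,\mathbf k_p)=\Xi\Big(-\sum_{i\ge2}\mathbf k_i,\ \mathbf k_2,\dots,\mathbf k_p\Big).
$$

In the exchange term, replace $\mathbf k_1$ by $\mathbf P=\sum_{i\ge1}\mathbf k_i$. Antisymmetry gives $\psi(\mathbf k_1,\mathbf k_3,\dots)=-\psi(\mathbf k_2,\mathbf k_3,\dots)+O(P)$. The denominator becomes $[P^2+(1+\sum k_i^2)/\eta]/2m_l$, and all momenta are bounded on the support.

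The $\mathbf P$ integral therefore produces $(m_l/2\pi)\ln\eta$, with a remainder of order $m_l$. Using $T'\le CW$ and $m_r\le m_l$, we find for $W\ge E_{2b}$

$$
\mathcal B_W\le\frac{m_l}{2\pi}\Big[\ln\frac W{E_{2b}}-(p-1)\ln\eta+C\Big]\|\psi\|^2 .
$$

This is negative for $W=c_p\eta^{p-1}E_{2b}$ with $c_p$ small, which completes Eq. (8).

At large $\eta$ we then have $E_{12,4}\le3E_{4,1}<4E_Q$. The construction of Sec. IV A finishes the proof of result (iii).

### C. Light atoms with a hard core

A hard core of diameter $D$ only restricts the admissible wavefunctions. Localization preserves this restriction, and the state (2) respects it at small $n$. Sections I–III and IV A are therefore unchanged.

Equation (9) is equivalent to (4) for $q\le1$. Indeed, its left side is nonnegative, and $-\mu$ must be chosen strictly between its two sides. It remains to deduce (4) for $q\ge2$ when $D$ is large.

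In Sec. II B, take $R=D$ and mark every light atom. Then $\theta'=0$ and $q_0=0$. The derivations of (S4) and (S9) now use (4) only for $q\le1$. For large $D$, Eq. (S4) gives

$$
\langle K\rangle\ge\frac12\sum_\sigma\Big\langle\sum_jK_j+K_0\Big\rangle_\sigma-\frac{C}{D^2}\sum_j\langle e^{-\kappa d_j/6}\rangle .
$$

The sum over $\sigma$ is at least $\varepsilon|p-3q|$, by the triangle inequality. By (S9) it is also at least $c\sum_j\langle w(d_j)\rangle$, with $c$ independent of $D$. Since $d_j\ge D$, a large enough $D$ makes the exponential term a small fraction of this. Finally $V\le C\sum_jw(d_j)$, so (4) holds for all $p,q$ with a smaller $\varepsilon$.

---

## References

[1] C. Wu, Phys. Rev. Lett. **95**, 266404 (2005).

[2] G. Röpke, A. Schnell, P. Schuck and P. Nozières, Phys. Rev. Lett. **80**, 3177 (1998).

[3] E. Berg, E. Fradkin and S. A. Kivelson, Nat. Phys. **5**, 830 (2009).

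[4] R. Liu, C. Peng and X. Cui, Phys. Rev. Lett. **129**, 073401 (2022).

[5] R. Liu, W. Wang and X. Cui, arXiv:2305.05831.

[6] W. Wang, Y. Wang and X. Cui, arXiv:2605.23267.

[7] M. Schick, Phys. Rev. A **3**, 1067 (1971).

[8] Q.-R. Xu and C. Wu, arXiv:2605.29338.

[9] C. Fefferman, Rev. Mat. Iberoam. **1**, 1 (1985); J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **125**, 153 (1989).

[10] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[11] E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002).

[12] J. Givois, A. Tononi and D. S. Petrov, arXiv:2310.11330; J. Givois and D. S. Petrov, arXiv:2405.04035.

[13] J. Givois, A. Tononi and D. S. Petrov, SciPost Phys. **14**, 091 (2023).

[14] G. F. Dell'Antonio, R. Figari and A. Teta, Ann. Inst. H. Poincaré A **60**, 253 (1994); M. Griesemer and M. Hofacker, Ann. Henri Poincaré **23**, 2769 (2022).

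[15] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[16] L. Reatto, Phys. Rev. **183**, 334 (1969).

[17] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[18] M. M. Parish and J. Levinsen, arXiv:1301.3763; M. Griesemer and U. Linden, arXiv:1709.02691 and arXiv:1805.07229.
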